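# Trajectorial entropy dissipation for McKean–Vlasov diffusions with Coulomb and Riesz interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tschiderer and Yeung computed the semimartingale decomposition of the time-reversed free energy process of a McKean–Vlasov diffusion, for smooth nonnegative potentials with Lipschitz gradients. We prove their theorem for every repulsive Riesz interaction with locally integrable force, including the Coulomb interaction in all dimensions $d\ge2$, and for logarithmic interactions of either sign. The initial law needs only finite second moment and finite free energy. We show that the theorem holds for a weak solution if and only if the interaction force is square integrable along it. Such solutions exist in all repulsive cases and for subcritical logarithmic attraction. The pathwise decomposition also holds for attractive Riesz interactions and for non-smooth potentials of arbitrary growth, whenever the forces have finite action.

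## 1. Introduction and results

### 1.1 The trajectorial identity

Fix $T>0$, a potential $V$ and an even interaction $W$ on $\mathbb R^d$. Consider

$$
dX_t=b_t(X_t)\,dt+\sqrt2\,dB_t,\qquad b_t=-\nabla V-\nabla W*p_t,\qquad X_t\sim p_t(x)\,dx. \tag{1}
$$

A *solution* is a weak solution on $[0,T]$ whose marginals have densities $p_t$, with the convolution converging absolutely $p_t\,dx\,dt$-almost everywhere. Put

$$
\sigma=\nabla\log p,\qquad u=\sigma-b,\qquad \bar b=2\sigma-b,\qquad D(t)=\int|u_t|^2p_t .
$$

The free energy process is

$$
Y_t=\log p_t(X_t)+V(X_t)+\tfrac12(W*p_t)(X_t),
$$

and its mean is the free energy $\mathcal F(p_t)$. Define

$$
I_t(x)=|u_t(x)|^2-\frac12\int\nabla W(x-y)\cdot\big(\bar b_t(x)+\bar b_t(y)\big)\,p_t(y)\,dy. \tag{2}
$$

We study the following two properties of a solution.

**(TD1) Pathwise decomposition.** For almost every $t$, $p_t\in W^{1,1}$. The process $\bar X_r=X_{T-r}$ solves $d\bar X_r=\bar b_{T-r}(\bar X_r)\,dr+\sqrt2\,d\bar B_r$, where $\bar B$ is a Brownian motion of the filtration of $\bar X$. The process

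$$
M_r=\sqrt2\int_0^r\big(\sigma+\nabla V+\tfrac12\nabla W*p\big)_{T-\tau}(\bar X_\tau)\cdot d\bar B_\tau
$$

is an $L^2$-bounded martingale, and $\int_0^T|I_t(X_t)|\,dt<\infty$ almost surely. For each $t\in[0,T]$, almost surely,

$$
Y_t-Y_T=M_{T-t}+\int_t^TI_r(X_r)\,dr. \tag{3}
$$

**(TD2) Mean of the compensator.** For each $t\in[0,T]$, $Y_t$ is integrable and

$$
\mathcal F(p_t)-\mathcal F(p_T)=\mathbb E\int_t^TI_r(X_r)\,dr=\int_t^TD(r)\,dr<\infty .
$$

### 1.2 Previous results

For $W=0$ these properties are due to Fontbona and Jourdain [FJ] and to Karatzas, Schachermayer and Tschiderer [KST].

The main theorem of Tschiderer and Yeung [TY, Theorem 3.1] establishes (TD1) and (TD2) with interaction. Expanding (2) gives exactly their Fisher information process. They assume that $V,W$ are smooth and nonnegative, with Lipschitz gradients and all derivatives of at most exponential growth. They also assume that $p_0$ is strictly positive, with finite second moment and finite free energy. Their corollary on conditional dissipation rates takes $\mathbb E\int_0^T|I_t(X_t)|\,dt<\infty$ as an additional hypothesis.

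Later papers extend the approach to other dynamics: degenerate diffusion [KY], nonlinear mobility [LW1], kinetic equations [LW2], and aggregation–diffusion equations in bounded domains [CW]. The potentials in these works are smooth. To my knowledge, [TY] remains the best result for (1), and the decomposition was not known for any singular interaction.

### 1.3 New results

We take $W=U+\kappa g$, where $U$ is even, $\kappa\in\mathbb R$, $0\le s<d-1$, and

$$
g(x)=\frac{|x|^{-s}}s\quad(s>0),\qquad g(x)=-\log|x|\quad(s=0),\qquad K(x):=|\nabla g(x)|=|x|^{-s-1}.
$$

If $d=1$ we take $\kappa=0$. The Coulomb case is $s=d-2$. The Keller–Segel model is $d=2$, $s=0$, $\kappa<0$. Throughout we assume

$$
\int\big(|x|^2+|\log p_0|+|V|\big)p_0+\iint\big(|U|+|\kappa g|\big)(x-y)\,p_0(x)p_0(y)\,dx\,dy<\infty. \tag{H}
$$

Let $\mathcal H$ be the space of scalar or vector fields $f$ with

$$
\|f\|^2:=\int_0^T\!\!\int|f_t|^2p_t\,dx\,dt=\mathbb E\int_0^T|f_t(X_t)|^2dt<\infty .
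$$

Write $\ell(t)=\log(eT/t)$.

**Theorem 1.** *Let $\nabla V$ and $\nabla U$ be Lipschitz. Suppose that either $\kappa\ge0$ and $0\le s<d-1$, or $s=0$ and $\kappa\in\mathbb R$.*

*(a) A solution of (1) satisfies (TD1) and (TD2) if and only if*

$$
\|\nabla W*p\|<\infty. \tag{4}
$$

*(b) Under (4), $\mathbb E\int_0^T|I_t(X_t)|\,\ell(t)^{-1}dt<\infty$. If $\kappa=0$ or $s=0$, the weight $\ell^{-1}$ can be omitted.*

*(c) If $\kappa\ge0$, or if $s=0$ and $\kappa>-2d$, then a solution satisfying (4) exists for every $T$ and every $p_0$ satisfying (H).*

For $\kappa=0$, in any dimension $d\geq 1$, the usual strong solution satisfies (4). So Theorem 1 contains [TY, Theorem 3.1], and it proves the additional hypothesis of their corollary.

The second theorem allows rough potentials and either sign of $\kappa$. Call $f:\mathbb R^d\to[-\infty,\infty]$ *admissible* if it is finite almost everywhere and every truncation $(-k)\vee f\wedge k$ is locally Lipschitz. Then $\nabla f$ is defined almost everywhere.

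**Theorem 2.** *Let $V,U$ be admissible, $\kappa\in\mathbb R$ and $0\le s<d-1$. Every solution for which $\nabla V$, $|\nabla U|*p$ and $\kappa\nabla g*p$ belong to $\mathcal H$ satisfies (TD1). If $\kappa=0$ or $s=0$, it also satisfies (TD2) and $\mathbb E\int_0^T|I_t(X_t)|\,dt<\infty$.*

For example, let $V,W$ be locally Lipschitz with gradients bounded by $C(1+|x|^m)$. Then (TD1) and (TD2) hold whenever $\int_0^T\mathbb E|X_t|^{2m}dt<\infty$. This covers quartic double wells and the granular media interaction $|x|^3$.

**Scope.** The range $s<d-1$ is the largest in which (1) makes sense with Lebesgue integrals: if $s\ge d-1$, then $K*p=\infty$ almost everywhere on $\{p>0\}$.

The constant $-2d$ in (c) cannot be lowered. For $s=0$ and $V=U=0$, Itô's formula and symmetrization give $\mathbb E|X_t|^2=\mathbb E|X_0|^2+(2d+\kappa)t$ under (4).

Part (c) overlaps with the existence theory for singular kernels, for example [BDP, Ca, HRW]. It is included to show that the class in (a) is nonempty under exactly our hypotheses. I do not prove uniqueness, and I do not know whether the weight in (b) can be omitted when $s>0$.

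**Method.** Formula (2) needs control of $K*p$, whereas (4) controls only $\nabla g*p$, in which there is cancellation. We obtain almost sure control from a pointwise inequality for Riesz potentials and a maximal estimate along the path (Sections 3 and 4). This does not justify taking expectations at $t=0$, where energy could concentrate. Section 5 excludes concentration by a weighted entropy estimate.

For a vector field $j$, we write $\nabla w*j=\sum_i\partial_iw*j_i$. Constants $C$ may change from line to line.

## 2. Time reversal and first-order Itô formulas

In this section we use only that $b\in\mathcal H$ and that $p_0$ has finite entropy and second moment. Then $\mathbb E\sup_t|X_t|^2<\infty$.

Let $\mathsf P$ be the law of $X$. Let $\mathsf R$ be the $\sigma$-finite law of Brownian motion with generator $\Delta$ and Lebesgue initial measure. It is invariant under time reversal. By Girsanov's theorem for square-integrable drifts [LS, Chapter 7], the restrictions of these laws to $[t,T]$ satisfy

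$$
\frac{d\mathsf P_{[t,T]}}{d\mathsf R_{[t,T]}}=p_t(X_t)\,\mathbf 1_{\{\int_t^T|b|^2dr<\infty\}}\exp\Big(\frac12\int_t^Tb\cdot dX-\frac14\int_t^T|b|^2dr\Big). \tag{5}
$$

Here and below, integrands in path integrals are evaluated at $(r,X_r)$.

The density on $[0,T]$ factorizes at each intermediate time into a function of the past and a function of the future. Hence $\mathsf P$ is Markov. Its relative entropy with respect to $\mathsf R$ is $\int p_0\log p_0+\frac14\|b\|^2<\infty$.

We use the time reversal theorem of Föllmer [Fö], in the form given in [CCGL]. It states that for a Markov law of finite entropy with respect to $\mathsf R$, with drift $b$:

- $\nabla p_t=\sigma_tp_t$ in distributions for almost every $t$, with $\sigma\in\mathcal H$;
- the reversed process solves the equation with drift $\bar b=2\sigma-b$ written in (TD1).

Thus $u,\bar b\in\mathcal H$, $p_t\in W^{1,1}$ for almost every $t$, and

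$$
\partial_tp=\operatorname{div}(pu). \tag{6}
$$

For a vector field $f\in\mathcal H$, define the backward integral

$$
\int_t^Tf\cdot\bar dX=\sqrt2\int_0^{T-t}f_{T-r}(\bar X_r)\cdot d\bar B_r+\int_t^Tf\cdot\bar b\,dr .
$$

Both this integral and $\int_t^Tf\cdot dX$ are bounded linear maps from $\mathcal H$ to $L^1(\mathbb P)$.

Formula (5) also applies to $\bar X$ on $[0,T-t]$. By reversibility of $\mathsf R$, the two formulas describe the same density. Equating them, as in Föllmer's approach, gives almost surely

$$
\log p_t(X_t)-\log p_T(X_T)=\frac12\int_t^T\bar b\cdot\bar dX-\frac12\int_t^Tb\cdot dX-\frac14\int_t^T\big(|\bar b|^2-|b|^2\big)dr. \tag{7}
$$

Part (i) of the next lemma is the forward–backward decomposition of Lyons and Zheng [LZ].

**Lemma 3.** *(i) If $f$ is admissible and $\nabla f\in\mathcal H$, then*

$$
f(X_t)-f(X_T)=\frac12\int_t^T\nabla f\cdot\bar dX-\frac12\int_t^T\nabla f\cdot dX. \tag{8}
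$$

*(ii) Let $w$ be even and admissible, with $|\nabla w|*p\in\mathcal H$ and $\int(|w|*p_0)p_0<\infty$. Then $\int(|w|*p_t)p_t<\infty$ for all $t$, and*

$$
(w*p_T)(X_T)-(w*p_t)(X_t)=\int_t^T(\nabla w*p)\cdot dX+\int_t^T\nabla w*(p\bar b)\,dr. \tag{9}
$$

*Proof.* Suppose first that $f,w$ are smooth and bounded with bounded derivatives. Itô's formula in the two time directions gives

$$
f(X_T)-f(X_t)=\int_t^T\nabla f\cdot dX+\int_t^T\Delta f\,dr,\qquad
f(X_t)-f(X_T)=\int_t^T\nabla f\cdot\bar dX+\int_t^T\Delta f\,dr .
$$

Subtracting gives (8).

By (6), $w*p_t$ and its spatial derivatives are absolutely continuous in $t$, uniformly in $x$, and

$$
(\partial_t+\Delta)(w*p)=\nabla w*(pu)+\nabla w*(p\sigma)=\nabla w*(p\bar b).
$$

So (9) is Itô's formula.

We extend both formulas in three stages:

1. to compactly supported Lipschitz functions, by radial mollification;
2. to bounded locally Lipschitz functions, by radial cutoffs;
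3. to admissible functions, by truncation.

At each stage the approximants converge pointwise and evenness is preserved. Their gradients converge almost everywhere and are dominated by $C(1+|\nabla f|)$, respectively $C(1+|\nabla w|)$. Hence $\nabla f_n\to\nabla f$ and $|\nabla w_n-\nabla w|*p\to0$ in $\mathcal H$. By evenness,

$$
\mathbb E\int_0^T|\nabla w_n-\nabla w|*(p|\bar b|)\,dr\le\big\||\nabla w_n-\nabla w|*p\big\|\,\|\bar b\|\to0 .
$$

So the right sides of (8) and (9) converge in $L^1(\mathbb P)$, and (8) follows.

In the first two stages, the left side of (9) converges by bounded convergence. Before the third stage, apply (9) to $|w|\wedge k$, at times $0$ and $t$, and take expectations. This bounds $\int((|w|\wedge k)*p_t)p_t$ uniformly in $k$ and $t$. Thus $\int(|w|*p_t)p_t<\infty$, and dominated convergence completes the third stage. ∎

## 3. Inequalities for Riesz potentials

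In this section $p$ is a fixed probability density and $J(p)=\int|\nabla p|^2/p$. The first lemma controls the logarithmic kernel by the Fisher information, in the spirit of [FHM].

**Lemma 4.** *If $s=0$, $d\ge2$ and $0\le\nu\le p$, then $\int(K*\nu)^2p\le C\|\nu\|_1^{2-2/d}J(p)$.*

*Proof.* Let $q=1+2/d$ and $1/m=1-1/d+1/(d+2)$. The Hölder and Hardy–Littlewood–Sobolev inequalities, followed by interpolation, give

$$
\int(K*\nu)^2p\le\|K*\nu\|_{d+2}^2\|p\|_q\le C\|\nu\|_m^2\|p\|_q\le C\|\nu\|_1^{2-2/d}\|p\|_q^q .
$$

The Gagliardo–Nirenberg inequality for $\sqrt p$ gives $\|p\|_q^q\le CJ(p)$. ∎

For the rest of the section, $0<s<d-1$. For $\varepsilon\ge0$ set

$$
g_\varepsilon=s^{-1}(|x|^2+\varepsilon^2)^{-s/2},\qquad K_\varepsilon=(|x|^2+\varepsilon^2)^{-(s+1)/2}.
$$

Then $|\nabla g_\varepsilon|\le K_\varepsilon\le K$, and $g,K\in L^1+L^\infty$. The constants in the conclusions below depend only on $d$ and $s$.

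**Lemma 5.** *If $0\le\nu\le p$, then $\int(K_\varepsilon*\nu)^2p\le2^{s+2}\int(K_\varepsilon*p)^2\nu$.*

*Proof.* By symmetry in $x,x'$, the left side is at most

$$
2\iiint_{|y-x|\le|y-x'|}K_\varepsilon(y-x)K_\varepsilon(y-x')\,\nu(x)\nu(x')p(y)\,dx\,dx'\,dy .
$$

On this region $|x-x'|\le2|y-x'|$, so $K_\varepsilon(y-x')\le2^{s+1}K_\varepsilon(x-x')$. Integrate in $y$ and $x'$, and use $\nu\le p$. ∎

Let $\mathcal M$ be the centered maximal operator. For $0\le f\in W^{1,1}$ define $\Lambda f$ and $\Gamma_f$ by

$$
\begin{array}{lll}
s<d-2:&\Lambda f=(d-2-s)\,|\cdot|^{-s-2}*f,&\Gamma_f=f\Lambda f;\\[4pt]
s=d-2:&\Lambda f=|\mathbb S^{d-1}|\,f,&\Gamma_f=(\mathcal Mf)^2;\\[4pt]
s>d-2:&\Lambda f(x)=c_s\displaystyle\int\frac{f(x)-f(y)}{|x-y|^{s+2}}\,dy,&\Gamma_f(x)=c_s\displaystyle\int\frac{(f(x)-f(y))^2}{|x-y|^{s+2}}\,dy,
\end{array}
$$

where $c_s=s+2-d$. In the third case $d<s+2<d+1$, so

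$$
\iint\frac{|f(x)-f(y)|}{|x-y|^{s+2}}\,dx\,dy\le\int\frac{\min(|z|\,\|\nabla f\|_1,\,2\|f\|_1)}{|z|^{s+2}}\,dz<\infty .
$$

In that case, therefore, $\Lambda:W^{1,1}\to L^1$ is bounded.

In all three cases $-\Delta(g*f)=\Lambda f$. For $f\in C_c^\infty$ this follows by integrating by parts outside a small ball, using $\Delta g=(s+2-d)|x|^{-s-2}$ for $x\ne0$. It extends to $W^{1,1}$ by density.

The next lemma is the key pointwise estimate. Its proof starts from Hedberg's splitting [He].

**Lemma 6.** *For $\varepsilon\ge0$ and $0\le f\in W^{1,1}$, we have $(K_\varepsilon*f)^2f\le C\,(g_\varepsilon*f)\,\Gamma_f$ almost everywhere.*

*Proof.* If $s<d-2$, use $K_\varepsilon^2\le s\,g_\varepsilon|x|^{-s-2}$ and the Cauchy–Schwarz inequality.

Otherwise let $a=d-1-s\in(0,1]$, and assume $f\not\equiv0$. Fix a point $x$ at which $m=\mathcal Mf(x)$ and $\psi=g_\varepsilon*f(x)$ are finite and $f(x)\le m$. Put

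$$
r=\max\{\varepsilon,(\psi/m)^{1/(a+1)}\},\qquad\text{so that}\qquad \psi\le r^{a+1}m .
$$

We claim that $K_\varepsilon*f(x)\le C\psi/r$. If $r=\varepsilon$, this follows from $K_\varepsilon\le sg_\varepsilon/\varepsilon$. If $r>\varepsilon$, the ball $B(x,r)$ contributes at most $Cr^am=C\psi/r$, and its complement contributes at most $s\psi/r$. Hence

$$
(K_\varepsilon*f)^2(x)\,f(x)\le C\psi\,r^{a-1}m^2 .
$$

This proves the lemma when $a=1$.

For $a<1$ it remains to show that $m^2\le Cr^{1-a}\Gamma_f(x)$. Let $A_R$ be the average of $f$ over $B(x,R)$. Then

$$
|A_R-f(x)|^2\le CR^{1-a}\Gamma_f(x)\quad(R>0),\qquad A_R\le C\psi R^{-a-1}\quad(R\ge\varepsilon).
$$

By the second bound, there is a constant $\lambda\ge1$ such that $A_R\le m/2$ for all $R\ge\lambda r$. By the first bound, for $R\le\lambda r$,

$$
A_R\le A_{\lambda r}+C\big(r^{1-a}\Gamma_f(x)\big)^{1/2}\le m/2+C\big(r^{1-a}\Gamma_f(x)\big)^{1/2}.
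$$

Take the supremum over all $R$ and absorb $m/2$. ∎

**Lemma 7.** *Let $\varphi=g*p$, and suppose that $J(p)$ and $\int|\nabla\varphi|^2p$ are finite.*

*(i) If $h\in W^{1,1}\cap L^\infty$ and $(|h|+|\nabla h|)|\nabla\varphi|\in L^1$, then $\int\nabla h\cdot\nabla\varphi=\int h\,\Lambda p$.*

*(ii) If $G$ is nondecreasing and Lipschitz with $G(0)=0$, then $\int\nabla G(p)\cdot\nabla\varphi\ge0$.*

*(iii) $\int\Gamma_p\le C\int\nabla p\cdot\nabla\varphi$.*

*Proof.* (i) We have $\partial_i\partial_j\varphi=\partial_ig*\partial_jp\in L^1+L^\infty$. So $h$ and $\partial_i\varphi$ are locally absolutely continuous on almost every line in direction $i$. Their product is integrable on $\mathbb R^d$, and so is its derivative $\partial_ih\,\partial_i\varphi+h\,\partial_i^2\varphi$. The integral of this derivative therefore vanishes. Sum over $i$.

(ii) Note that $(p+|\nabla p|)|\nabla\varphi|\in L^1$, so (i) applies to $h=G(p)\wedge k$. If $s\le d-2$, then $h\Lambda p\ge0$. If $s>d-2$, symmetrization gives

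$$
\int h\,\Lambda p=\frac{c_s}2\iint\frac{(h(x)-h(y))(p(x)-p(y))}{|x-y|^{s+2}}\,dx\,dy\ge0 .
$$

Let $k\to\infty$ by dominated convergence.

(iii) Take $h=p\wedge k$ and use monotone convergence in the same expressions. In the three cases, $\int\nabla p\cdot\nabla\varphi$ equals $\int\Gamma_p$, $|\mathbb S^{d-1}|\int p^2$ and $\frac12\int\Gamma_p$, respectively. In the second case apply the maximal theorem. ∎

**Lemma 8.** *Let $p\in W^{1,1}\cap L^\infty$, $\varphi=g*p$ and $\rho=(p-1)_+$. Then*

$$
\int(K*p)^2p\le C\Big(1+\int\varphi\rho\,\Lambda p\Big).
$$

*Proof.* The function $p\wedge1$ is bounded by $1$ and has mass at most $1$. Hence $K*p\le C+K*\rho$. Use this twice, together with Lemmas 5 and 6:

$$
\int(K*p)^2p\le C+2\int(K*\rho)^2p\le C+C\int(K*p)^2\rho\le C+C\int(K*\rho)^2\rho\le C+C\int\varphi\,\Gamma_\rho .
$$

On $\{\rho>0\}$ we have $\Lambda(p\wedge1)\ge0$. In the third case this holds because $p\wedge1$ attains its maximum there. So $\rho\Lambda\rho\le\rho\Lambda p$, and it suffices to prove

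$$
\int\varphi\,\Gamma_\rho\le C\int\varphi\rho\,\Lambda\rho .
$$

For $s<d-2$ this holds by definition.

For $s=d-2$, the function $\varphi$ is superharmonic, so $\mathcal M\varphi\le\varphi$. The claim follows from the Fefferman–Stein inequality $\int(\mathcal M\rho)^2\varphi\le C\int\rho^2\mathcal M\varphi$ [FS].

For $s>d-2$, we have $2\rho\Lambda\rho=\Gamma_\rho+\Lambda(\rho^2)$. It is thus enough to show that $\int\varphi\,\Lambda h\ge0$ for $0\le h\in W^{1,1}$. Since $\varphi$ is bounded, we may assume $h\in C_c^\infty$ by density. Now $\hat g$ is a positive multiple of $|\xi|^{s-d}$. So $h\mapsto g*\Lambda h$ has Fourier multiplier $c|\xi|^{-2a}$, where $c>0$ and $a=d-1-s$. As $0<2a<2\le d$, this operator is convolution with a positive multiple of $|x|^{2a-d}$. Therefore $\int\varphi\,\Lambda h=\int p\,(g*\Lambda h)\ge0$. ∎

## 4. The pathwise identity

**Proposition 9.** *Let $0<s<d-1$ and $\varphi_t=g*p_t$. Suppose that $b,\nabla\varphi\in\mathcal H$ and $\int\varphi_0p_0<\infty$. Then almost surely*

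$$
\int_0^T\Big[(K*p)^2+K*(p|\bar b|)\Big]dr<\infty, \tag{10}
$$

*and (9) holds with $w=g$.*

*Proof.* By Lemma 7(iii),

$$
Q:=\int_0^T\!\!\int\Gamma_{p_t}\,dx\,dt\le C\|\sigma\|\,\|\nabla\varphi\|<\infty .
$$

For $\varepsilon\ge0$ put $\varphi^\varepsilon=g_\varepsilon*p$ and $\omega_\varepsilon=(1+\varphi^\varepsilon)^{-1}$. Lemma 6 gives $\|\sqrt{\omega_\varepsilon}\,K_\varepsilon*p\|^2\le CQ$. Lemma 5 with $\nu=\omega_\varepsilon p$ then gives $\|K_\varepsilon*(\omega_\varepsilon p)\|^2\le CQ$. Since $K_\varepsilon$ is even,

$$
\mathbb E\int_0^T\omega_\varepsilon\,K_\varepsilon*(p|\bar b|)\,dr=\int_0^T\!\!\int K_\varepsilon*(\omega_\varepsilon p)\,|\bar b|\,p\le C\sqrt Q\,\|\bar b\| .
$$

Consequently,

$$
\sup_{\varepsilon\ge0}\ \mathbb E\int_0^T\omega_\varepsilon\Big[(K_\varepsilon*p)^2+K_\varepsilon*(p|\bar b|)\Big]dr<\infty. \tag{11}
$$

For $\varepsilon>0$, formula (9) applies to $g_\varepsilon$, and $\varphi_t^\varepsilon(X_t)$ is continuous in $t$. By Itô's formula,

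$$
d\log\big(1+\varphi_t^\varepsilon(X_t)\big)=\sqrt2\,\omega_\varepsilon\nabla\varphi^\varepsilon\cdot dB+\Big[\omega_\varepsilon\,b\cdot\nabla\varphi^\varepsilon+\omega_\varepsilon\nabla g_\varepsilon*(p\bar b)-\omega_\varepsilon^2|\nabla\varphi^\varepsilon|^2\Big]dt .
$$

By (11) and $\omega_\varepsilon\le1$, the martingale part is bounded in $L^2$ and the total variation of the drift is bounded in $L^1$, uniformly in $\varepsilon$. The initial value is at most $\varphi_0(X_0)$, which is integrable. Doob's inequality and monotone convergence as $\varepsilon\downarrow0$ give

$$
\mathbb E\sup_{t\le T}\log\big(1+\varphi_t(X_t)\big)<\infty .
$$

Thus $\omega_0$ is bounded away from zero along almost every path. Now (11) with $\varepsilon=0$ gives (10).

Finally, let $\varepsilon\downarrow0$ in (9) for $g_\varepsilon$. The two terms on the left converge monotonically to finite limits. Since $|\nabla g_\varepsilon|\le K$, (10) and dominated convergence give, almost surely,

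$$
\int_0^T\Big[|\nabla\varphi^\varepsilon-\nabla\varphi|^2+|\nabla g_\varepsilon-\nabla g|*(p|\bar b|)\Big]dr\to0 .
$$

So the right side converges in probability to the right side of (9) for $g$. ∎

**Proof of Theorem 2.** The hypotheses give $b\in\mathcal H$, so Section 2 applies. Formula (9) holds for $U$ by Lemma 3. If $\kappa\neq0$, it also holds for $g$: by Proposition 9 when $s>0$, and by Lemmas 3 and 4 when $s=0$. By linearity it holds for $W$. The same results show that almost surely

$$
\int_0^T\Big[(|\nabla W|*p)\,|\bar b|+|\nabla W|*(p|\bar b|)\Big]dr<\infty .
$$

Hence $\int_0^T|I|\,dr<\infty$ almost surely.

Add (7) and (8) for $V$, and subtract one half of (9) for $W$. The forward integrals cancel, because $b+\nabla V+\nabla W*p=0$. What remains is

$$
Y_t-Y_T=\frac12\int_t^T(\bar b+\nabla V)\cdot\bar dX-\int_t^T\Big[\tfrac14|\bar b|^2-\tfrac14|b|^2+\tfrac12\nabla W*(p\bar b)\Big]dr .
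$$

We have $\frac12(\bar b+\nabla V)=\sigma+\nabla V+\frac12\nabla W*p\in\mathcal H$. So the martingale part is $M_{T-t}$, and it is bounded in $L^2$. Substituting $\nabla V=-b-\nabla W*p$, the integrand of the finite variation part becomes

$$
\tfrac14|\bar b-b|^2-\tfrac12(\nabla W*p)\cdot\bar b-\tfrac12\nabla W*(p\bar b).
$$

This equals $I$, since $\bar b-b=2u$. We have proved (TD1).

Now suppose that $\kappa=0$ or $s=0$. Then $|\nabla W|*p\in\mathcal H$, and

$$
\mathbb E\int_0^T|I|\,dr\le\|u\|^2+\big\||\nabla W|*p\big\|\,\|\bar b\|<\infty .
$$

The kernel $\nabla W(x-y)\cdot(\bar b(x)+\bar b(y))$ is antisymmetric in $(x,y)$. By Fubini's theorem, $\mathbb E I_t(X_t)=D(t)$ for almost every $t$. Since $Y_0$ is integrable by (H), identity (3) shows that every $Y_t$ is integrable. Taking expectations in (3) gives (TD2). ∎

## 5. Proof of Theorem 1(a) and (b)

**Necessity.** Property (TD1) gives $\sigma+\nabla V+\frac12\nabla W*p\in\mathcal H$. Property (TD2) gives $\sigma+\nabla V+\nabla W*p\in\mathcal H$. Subtracting gives (4).

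**Sufficiency.** Assume (4). Since $\nabla V$ has linear growth, Gronwall's lemma gives $\mathbb E\sup_t|X_t|^2<\infty$. Hence $\nabla V$ and $|\nabla U|*p$ lie in $\mathcal H$, and so does $\kappa\nabla g*p=\nabla W*p-\nabla U*p$. Theorem 2 gives (TD1). It also gives all remaining claims when $\kappa=0$ or $s=0$.

From now on $\kappa>0$ and $s>0$. Write

$$
\varphi=g*p,\qquad \beta=\nabla V+\nabla U*p,\qquad u=\sigma+\beta+\kappa\nabla\varphi .
$$

The field $\beta_t$ is Lipschitz, $|\operatorname{div}\beta|\le L$ for a constant $L$, and $\sup_t\int|\beta_t|^2p_t<\infty$. Lemma 7 applies to $p_t$ for almost every $t$. Set

$$
e(t)=\int\varphi_tp_t,\qquad N(t)=\int(K*p_t)^2p_t .
$$

The main task is to prove that $e$ is continuous at $0$.

### Step 1. A chain rule

Let $\Phi$ be convex on $[0,\infty)$, with $\Phi(0)=\Phi'(0)=0$ and $\Phi'$ locally absolutely continuous. Assume that $z\Phi''(z)$ is bounded, and continuous on $(0,\infty)$ except possibly at $z=1$. Put $G(z)=z\Phi'(z)-\Phi(z)$, so that $G'(z)=z\Phi''(z)$.

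Let $\zeta=1$, or let $\zeta=\varphi$ on a time interval where $p$ is bounded. We claim that $\int\zeta\Phi(p)$ is absolutely continuous in time, with

$$
\frac d{dt}\int\zeta\,\Phi(p)=\int\Phi(p)\,\partial_t\zeta-\int\Phi'(p)\,\nabla\zeta\cdot u\,p-\int\zeta\,\nabla G(p)\cdot u, \tag{12}
$$

where $\partial_t\varphi=\nabla g*(pu)$.

Let $\eta_\delta$ be a Gaussian mollifier, $p^\delta=p*\eta_\delta>0$ and $j^\delta=(pu)*\eta_\delta$. By (6), $p^\delta$ is absolutely continuous in time with values in $L^1\cap L^\infty$, with derivative $\operatorname{div}j^\delta$. Likewise $\varphi$ is absolutely continuous with values in $L^1+L^\infty$, with derivative $\nabla g*(pu)$. In both cases $\zeta$ and $\nabla\zeta$ are bounded. Therefore

$$
\frac d{dt}\int\zeta\Phi(p^\delta)=\int\Phi(p^\delta)\partial_t\zeta-\int\Phi'(p^\delta)\nabla\zeta\cdot j^\delta-\int\zeta\,G'(p^\delta)\frac{\nabla p^\delta\cdot j^\delta}{p^\delta}.
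$$

Integrate in time and let $\delta\to0$. By the Cauchy–Schwarz inequality, the last integrand is bounded by $C\big((|\sigma|^2+|u|^2)p\big)*\eta_\delta$. This majorant converges in $L^1$ and almost everywhere. The integrand converges almost everywhere to $\zeta\nabla G(p)\cdot u$. On $\{p=0\}$ this follows from the majorant, and on $\{p=1\}$ from the fact that $\nabla p=0$ almost everywhere there. Generalized dominated convergence handles the last term.

If $\zeta=1$, then $\int\Phi(p_t^\delta)\to\int\Phi(p_t)$ by Jensen's inequality and Fatou's lemma. The limit is finite because $p_t$ has finite entropy by (7).

If $\zeta=\varphi$ and $p$ is bounded, then $\Phi(p^\delta)\to\Phi(p)$ in $L^1$ and boundedly almost everywhere, and $\Phi'(p^\delta)j^\delta\to\Phi'(p)pu$ in $L^1$. So the remaining terms converge too. This proves (12).

### Step 2. The density is bounded at positive times

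Fix $q>1$ and take $\Phi''(z)=q(q-1)(z\wedge k)^{q-1}/z$. Then $G'\le(q-1)\Phi'$, so $G\le(q-1)\Phi$. Also $\Phi(z)\uparrow z^q$ as $k\to\infty$.

Apply (12) with $\zeta=1$. The term containing $\nabla\varphi$ is nonpositive by Lemma 7(ii). Integrating the term containing $\beta$ by parts, we obtain

$$
\frac d{dt}\int\Phi(p)+\int G'(p)|\sigma|^2p\le L(q-1)\int\Phi(p).
$$

Put $f_t=e^{-Lt}p_t$. Multiply by $e^{-Lqt}$, integrate, and let $k\to\infty$. Whenever $p_r\in L^q$, we get for $t\ge r$

$$
\|f_t\|_q^q+\frac{4(q-1)}q\int_r^t\|\nabla f_\tau^{q/2}\|_2^2\,d\tau\le\|f_r\|_q^q. \tag{13}
$$

We have $H^1\subset L^{2+4/d}$ and $\sqrt{p_t}\in H^1$ for almost every $t$. So $p_t\in L^{1+2/d}$ for almost every $t$. By (13) and the same embedding, membership in $L^q$ at almost every time implies membership in $L^{q(1+2/d)}$ at almost every time. Hence every $\|f_t\|_q$ with $q<\infty$ is finite and nonincreasing on $(0,T]$.

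Now apply Nash's argument [Na]. Use $\|h\|_2^{2+4/d}\le C\|\nabla h\|_2^2\|h\|_1^{4/d}$ with $h=f^{q/2}$ and $q\ge2$. By (13), the nonincreasing function $y=\|f\|_q^q$ satisfies

$$
y'\le-c\,y^{1+2/d}\,\|f_r\|_{q/2}^{-2q/d}
$$

almost everywhere after time $r$, with $c>0$ depending only on $d$. Thus

$$
\|f_t\|_q\le\Big(\frac C{t-r}\Big)^{d/(2q)}\|f_r\|_{q/2}.
$$

Iterate with $q=2^j$ over the times $(1-2^{-j})t$. This gives

$$
\|p_t\|_\infty\le Ct^{-d/2},\qquad\text{and so}\qquad\log_+p_t\le C\ell(t). \tag{14}
$$

In particular, $\varphi$ and $K*p$ are bounded on $[t,T]\times\mathbb R^d$ for each $t>0$. Take expectations in (9) for $g$, and use that $\nabla g$ is odd and $\bar b-b=2u$. For $t>0$,

$$
e(t)-e(T)=2\int_t^T\!\!\int\nabla\varphi\cdot u\,p .
$$

Since $\nabla\varphi,u\in\mathcal H$, the function $e$ is bounded and has a finite limit $e(0+)$.

### Step 3. A weighted bound on $N$

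We prove that

$$
\int_0^T\frac{N(t)}{\ell(t)^2}\,dt<\infty. \tag{15}
$$

Take $\Phi(z)=(z\log z-z+1)\mathbf 1_{z>1}$. Then $\Phi'=\log_+$ and $G(p)=\rho:=(p-1)_+$. Let $S=\int\varphi\,\Phi(p)$. Since $\Phi(p)\le p\log_+p$, (14) and the boundedness of $e$ give $0\le S\le C\ell$. By (12), on $(0,T]$,

$$
S'=\int\Phi(p)\,\nabla g*(pu)-\int(\log_+p)\,\nabla\varphi\cdot u\,p-\int\varphi\,\nabla\rho\cdot u .
$$

Each of the first two terms is bounded in absolute value by

$$
C\ell\int(K*p)|u|\,p\le C\ell\sqrt{ND}.
$$

In the third term, write $u=\sigma+\beta+\kappa\nabla\varphi$. We have

$$
-\int\varphi\nabla\rho\cdot\sigma\le0,\qquad
-\int\varphi\nabla\rho\cdot\beta=\int\rho\,(\varphi\operatorname{div}\beta+\nabla\varphi\cdot\beta)\le C(1+\sqrt N).
$$

Lemma 7(i) with $h=\varphi\rho$, followed by Lemma 8, gives

$$
-\int\varphi\nabla\rho\cdot\nabla\varphi=\int\rho|\nabla\varphi|^2-\int\varphi\rho\,\Lambda p\le\int|\nabla\varphi|^2p+1-N/C .
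$$

Since $\kappa>0$, Young's inequality yields a constant $c>0$ such that

$$
S'+cN\le C\Big(1+\ell^2D+\int|\nabla\varphi|^2p\Big).
$$

Divide by $\ell^2$ and integrate over $[\delta,T]$. The right side stays bounded as $\delta\to0$, because $\ell\ge1$ and $u,\nabla\varphi\in\mathcal H$. Moreover,

$$
-\int_\delta^T\frac{S'}{\ell^2}\,dt\le\frac{S(\delta)}{\ell(\delta)^2}+\int_\delta^T\frac{2S}{t\ell^3}\,dt\le C+C\int_0^T\frac{dt}{t\ell^2}<\infty .
$$

This proves (15).

Part (b) now follows from (15), the Cauchy–Schwarz inequality, and the bound

$$
\mathbb E|I_t(X_t)|\le D(t)+C\big(1+\sqrt{N(t)}\big)\Big(\int|\bar b_t|^2p_t\Big)^{1/2}.
$$

### Step 4. The energy is continuous at time zero

Let $X'$ be an independent copy of $X$. Then $e(t)=\mathbb E\,g(X_t-X'_t)$, so $e(0)\le e(0+)$ by Fatou's lemma.

For the reverse inequality we use a transport estimate, in the spirit of the HWI inequality [OV]. The function $r\mapsto r^{-s}/s$ is decreasing and convex, and $|y-z|\le|x-z|+|x-y|$. Hence

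$$
g(y-z)\ge g(x-z)-|x-y|\,K(x-z).
$$

Integrate $z$ against $p_t$, and $(x,y)$ against an optimal coupling of $p_t$ and $p_0$. Let $\mathsf w(t)$ be the quadratic Wasserstein distance between these two laws. Since $g$ is positive definite,

$$
e(t)\le\int\varphi_tp_0+\mathsf w(t)\sqrt{N(t)}\le\sqrt{e(t)e(0)}+\mathsf w(t)\sqrt{N(t)}. \tag{16}
$$

The continuity equation (6) gives $\mathsf w(t)\le\int_0^t\sqrt{D}$ [AGS, Theorem 8.3.1]. By Hardy's inequality, $\int_0^T(\mathsf w(t)/t)^2dt\le4\int_0^TD<\infty$. Together with (15), this gives

$$
\int_0^T\mathsf w(t)\sqrt{N(t)}\ \frac{dt}{t\,\ell(t)}<\infty .
$$

But $\int_0^T dt/(t\ell(t))=\infty$. So $\mathsf w(t_n)\sqrt{N(t_n)}\to0$ along some sequence $t_n\downarrow0$. Then (16) gives $e(0+)\le\sqrt{e(0+)e(0)}$. Hence $e(0+)=e(0)$.

### Step 5. Conclusion

By (H), (7), (8) and (9), the random variables $\log p_t(X_t)$, $V(X_t)$ and $(U*p_t)(X_t)$ are integrable, and they are continuous in $L^1(\mathbb P)$ on $[0,T]$. With Steps 2 and 4, this shows that every $Y_t$ is integrable and that $\mathcal F(p_t)\to\mathcal F(p_0)$ as $t\downarrow0$.

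For $t>0$, the function $K*p$ is bounded on $[t,T]\times\mathbb R^d$. So the antisymmetry argument in the proof of Theorem 2 applies on $[t,T]$, and it gives (TD2) at $t$. Finally, by (3),

$$
\mathbb E\int_0^TI_r(X_r)\,dr=\mathcal F(p_0)-\mathcal F(p_T)=\lim_{t\downarrow0}\big(\mathcal F(p_t)-\mathcal F(p_T)\big)=\int_0^TD(r)\,dr .
$$

This is (TD2) at $t=0$. ∎

## 6. Proof of Theorem 1(c)

For potentials with Lipschitz gradients, (1) has a unique strong solution with $\mathbb E\sup_t|X_t|^2<\infty$ [CD, Theorem 4.21]. Its marginals have densities by Girsanov's theorem. This settles $\kappa=0$.

Let $\kappa\ne0$. For $0<\varepsilon\le1$, set $W_\varepsilon=U+\kappa g_\varepsilon$, where $g_\varepsilon=-\frac12\log(|x|^2+\varepsilon^2)$ if $s=0$. Then $\nabla W_\varepsilon$ is Lipschitz. Let $X^\varepsilon$ be the corresponding solution started from $p_0$. We mark the associated objects by $\varepsilon$, and compute their norms $\|\cdot\|$ with respect to $p^\varepsilon$. Apply Theorem 2 with $W_\varepsilon$ as the regular part and no singular part. Since $|g_\varepsilon|\le|g|+|x|^2$,

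$$
\mathcal F_\varepsilon(p_t^\varepsilon)+\int_0^tD_\varepsilon=\mathcal F_\varepsilon(p_0)\le C .
$$

**Entropy and moments.** Write $m(p)=\int|x|^2p$. There is $\theta>0$ such that, uniformly in $\varepsilon$,

$$
\mathcal F_\varepsilon(p)\ge\theta\int p\log p-C(1+m(p))\ge\theta\int p\log_+p-C'(1+m(p)).
$$

For $\kappa>0$, take $\theta=1$ and use $g_\varepsilon\ge-|x|^2$. For $s=0$ and $-2d<\kappa<0$, take $\theta=1+\kappa/(2d)$. In this case use $g_\varepsilon\le g$ and the logarithmic Hardy–Littlewood–Sobolev inequality [CL]:

$$
\int p\log p+d\iint\log|x-y|\,p(x)p(y)\,dx\,dy\ge-C_d .
$$

Thus $\theta\int p_t^\varepsilon\log_+p_t^\varepsilon+\int_0^tD_\varepsilon\le C(1+m(p_t^\varepsilon))$. Also, for every $\delta>0$,

$$
\frac d{dt}m(p^\varepsilon)=-2\int x\cdot u^\varepsilon p^\varepsilon\le\delta D_\varepsilon+\delta^{-1}m(p^\varepsilon).
$$

Choose $\delta$ small and apply Gronwall's lemma. Then $m(p_t^\varepsilon)$, $\int p_t^\varepsilon\log_+p_t^\varepsilon$ and $\int_0^TD_\varepsilon$ are bounded uniformly in $\varepsilon$ and $t$. In particular,

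$$
\|\sigma^\varepsilon+\kappa\nabla g_\varepsilon*p^\varepsilon\|\le C. \tag{17}
$$

**Separating the two terms in (17).** Suppose $\kappa>0$. With $\gamma_\tau=e^{-\tau|x|^2}$, there is $c>0$ such that

$$
\nabla g_\varepsilon=c\int_0^\infty\tau^{s/2-1}e^{-\tau\varepsilon^2}\,\nabla\gamma_\tau\,d\tau .
$$

Gaussians are positive definite, so $\int\nabla p\cdot(\gamma_\tau*\nabla p)\ge0$ for $p\in W^{1,1}$. The cross term in the square of (17) is therefore nonnegative, and each of the two terms is bounded.

Suppose instead that $s=0$ and $\kappa<0$. Apply Lemma 4 to $\nu=p^\varepsilon\mathbf 1_{p^\varepsilon>k}$, whose mass is at most $C/\log k$. Since $K*(p^\varepsilon-\nu)\le C_k$,

$$
\|\nabla g_\varepsilon*p^\varepsilon\|\le C_k+C(\log k)^{-(1-1/d)}\|\sigma^\varepsilon\| .
$$

For $k$ large, the last term can be absorbed using (17). In both cases we conclude that $\|\sigma^\varepsilon\|+\|b^\varepsilon\|\le C$.

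**Passing to the limit.** We have $\mathbb E|X_t^\varepsilon-X_r^\varepsilon|^2\le C|t-r|$. Along a subsequence, $p_t^\varepsilon$ therefore converges narrowly for every $t$ to a narrowly continuous curve of probability measures with bounded second moments. By the entropy bound these measures have densities $p_t$.

For a Gaussian mollifier $\eta_\delta$ of width $\delta$,

$$
\|p_t^\varepsilon-p_t^\varepsilon*\eta_\delta\|_1\le C\delta\,J(p_t^\varepsilon)^{1/2}.
$$

Also $p_t^\varepsilon*\eta_\delta\to p_t*\eta_\delta$ in $L^1$, by Scheffé's lemma. Hence $p^\varepsilon\to p$ in $L^1([0,T]\times\mathbb R^d)$.

Next, $\nabla g_\varepsilon\to\nabla g$ in $L^1+L^\infty$, so $\nabla g_\varepsilon*p^\varepsilon\to\nabla g*p$ in $L^1_{\rm loc}$. The moment bound gives $\nabla U*p^\varepsilon\to\nabla U*p$ pointwise. Along a further subsequence, therefore, almost everywhere

$$
p^\varepsilon\to p,\qquad b^\varepsilon\to b:=-\nabla V-\nabla W*p .
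$$

Fatou's lemma gives $\|b\|<\infty$. For every measurable set $A\subset[0,T]\times\mathbb R^d$ we have $\int_A|b^\varepsilon|p^\varepsilon\le C(\int_Ap^\varepsilon)^{1/2}$. By Vitali's theorem, $b^\varepsilon p^\varepsilon\to bp$ in $L^1$. Thus $\partial_tp=\Delta p-\operatorname{div}(bp)$, with initial value $p_0$.

The superposition principle [Tr, Theorem 2.5] states that a narrowly continuous probability solution of this equation with $\int_0^T\!\int|b|p<\infty$ is the marginal flow of a solution of the associated martingale problem. That process is a weak solution of (1). It satisfies (4), because $b$ and $\nabla V$ belong to $\mathcal H$. ∎
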